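\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oz}{\overline{z}}
\newcommand{\al}{^{(\alpha)}}
\newcommand{\li}{^{(\infty)}}

\begin{document}

\title{Extremal metrics on toric surfaces: a short proof of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{D3} Donaldson set up a continuity method for extremal K\"ahler metrics on toric surfaces, and proved a compactness theorem for solutions obeying what he called an $M$-condition. Our aim is to give a short proof of that theorem, in which the analysis is confined to the maximum principle and textbook estimates for linear elliptic equations. We first recall the problem. A {\it data set} $(P,\sigma,A)$ consists of
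\begin{itemize}
\item a bounded, open, convex polygon $P$ in the plane;
\item a positive weight $\sigma(E)$ for each edge $E$;
\item a function $A\in C^{\infty}(\oP)$.
\end{itemize}
Spreading each weight evenly along its edge gives a measure $d\sigma$ on $\partial P$, which is required to agree with $A\,dx_{1}dx_{2}$ on affine-linear functions. The weight also singles out an affine-linear function $\lambda_{E}$, zero on $E$ and positive on $P$, by the rule $|d\sigma\wedge d\lambda_{E}|=dx_{1}dx_{2}$.

Let $u$ be continuous on $\oP$ and smooth in $P$, with positive definite Hessian $(u_{ij})$. It satisfies the {\it Guillemin boundary conditions} if
\begin{itemize}
\item $u-\sum_{E}\lambda_{E}\log\lambda_{E}$ is smooth on $\oP$;
\item the restriction of $u$ to each open edge has positive second derivative.
\end{itemize}
We call $u$ a {\it solution} for $(P,\sigma,A)$ if in addition the inverse $(u^{ij})$ of its Hessian satisfies Abreu's equation
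$$ \sum_{i,j}\frac{\partial^{2}u^{ij}}{\partial x_{i}\partial x_{j}}=-A. $$
When $(P,\sigma)$ is Delzant, a solution describes a K\"ahler metric with prescribed scalar curvature on a compact toric surface, and the metric is extremal if $A$ is affine-linear \cite{Ab}, \cite{Gu}. We do not assume that $(P,\sigma)$ is Delzant, or that $A$ has a sign.

\begin{defn}
The function $u$ satisfies the $M$-condition if, for every closed segment in $P$ with unit direction $\nu$, the derivative $\nabla_{\nu}u$ varies by at most $M$ over the middle third of the segment.
\end{defn}

Convergence of data sets means that the polygons have the same number of edges, that the vertices and weights converge, and that $A\al(x\al)\to A\li(x)$ whenever points $x\al\in\oP\al$ tend to $x$. No convergence of the derivatives of $A\al$ will be needed. The main theorem of \cite{D3} is the following.

\begin{thm}[Donaldson]\label{thm:M}
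Suppose that data sets $(P\al,\sigma\al,A\al)$ converge to $(P\li,\sigma\li,A\li)$ and have solutions $u\al$, all satisfying the $M$-condition with the same $M$. Then the limiting data set has a solution.
\end{thm}

We use the $M$-condition only to bound the functions themselves (Lemma \ref{lem:M}), so what we prove is the stronger statement

\begin{thm}\label{thm:main}
The conclusion of Theorem \ref{thm:M} holds if the $M$-condition is replaced by a bound $|u\al|\leq K$, with $K$ independent of $\alpha$.
\end{thm}

Here is the plan. At each vertex a solution defines a K\"ahler metric on $\bC^{2}$, with volume form $e^{F}$ times the Euclidean one (Section 2). The maximum principle bounds $F$ (Appendix). In Section 3 we divide $\bC^{2}$ by the circle action which preserves $dz_{1}\wedge dz_{2}$. The quotient is a domain in $\bR^{3}$, and there the Laplacian of the metric is a multiple of
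$$ L=\partial_{1}^{2}+\partial_{2}^{2}+\partial_{3}\,e^{F}\partial_{3}. $$
The point is that $L$ is uniformly elliptic as soon as $F$ is bounded, before anything is known about the eigenvalues of the metric. An energy inequality bounds $LF$ in $L^{2}$, and in three dimensions this is enough for De Giorgi's theorem. Schauder estimates then give a H\"older bound on the metric, and in Section 4 we pass to the limit. The vertex, its two edges and the interior are all covered by one pair of equations.

The proof in \cite{D3} is quite different. It estimates the injectivity radius, constructs blow-up limits at points of large curvature, and excludes these by separate Liouville theorems for half-planes and quarter-planes. Blow-up arguments starting from a bound on $u$ were given by Donaldson \cite{D4} for constant $A$, and by Chen, Li and Sheng \cite{CLS} for Delzant polygons with $A$ not identically zero on any edge. For a fixed Delzant polygon, Theorem \ref{thm:main} can be deduced from the estimates of Chen and Cheng \cite{CC} (see \cite{LLS}), which have recently been given a shorter proof by Liu \cite{Liu}. Those estimates hold on any compact K\"ahler manifold. Both proofs draw on Yau's solution of the Calabi conjecture, the $\alpha$-invariant, Bochner-type computations for $|\nabla F|^{2}$ and for the trace of the metric, and the $C^{2,\gamma}$ theory of the complex Monge--Amp\`ere equation. Our argument is special to toric surfaces, but it needs none of these, and it applies directly to varying polygons with arbitrary weights.

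Several ingredients are borrowed. The co-ordinates on the quotient, and the form which the metric and its scalar curvature take in them, are those of LeBrun \cite{LeB}, who extended the ansatz of Gibbons and Hawking \cite{GH}. In real terms the change of variables is a partial Legendre transform. This has been used for interior estimates for equations of Abreu type by Le and Zhou \cite{LZ} and by Wang and Zhou \cite{WZ}, for the linearised Monge--Amp\`ere equation by Wang \cite{Wa}, and for the Monge--Amp\`ere equation with Guillemin boundary conditions by Rubin \cite{Ru}. What we add is a choice of circle which carries the method up to the vertex, together with the upper bound on $F$ that it requires.

\section{Co-ordinates at a vertex}
\subsection{The uniform bound}

The following fact is remarked on in \cite{D4}.

\begin{lem}\label{lem:M}
Suppose that $u$ satisfies the $M$-condition and vanishes to first order at the centre of mass $p_{0}$ of $P$. Then $0\leq u\leq 3MD$, where $D$ is the diameter of $P$.
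\end{lem}

To prove this, take $p\in\partial P$ and put $f(\tau)=u(p_{0}+\tau(p-p_{0}))$. The centre of mass of a plane convex set divides every chord through it in a ratio of at most $2:1$, so the points with $-\frac12<\tau<1$ lie in $P$. Let $\tau_{k}=1-(2/3)^{k}$ for $k\geq 0$. Each $[\tau_{k},\tau_{k+1}]$ is the middle third of a closed interval in $(-\frac12,1)$. Hence $f'\leq(k+1)MD$ on $[\tau_{k},\tau_{k+1}]$, and
$$ u(p)\leq \frac{MD}{3}\sum_{k\geq0}(k+1)\left(\frac23\right)^{k}=3MD. $$
The Lemma follows by convexity.

Adding an affine-linear function to $u$ affects neither the problem nor the $M$-condition, so Theorem \ref{thm:main} implies Theorem \ref{thm:M}. From now on we assume that $|u\al|\leq K$ and $|A\al|\leq a$, and we usually drop the index $\alpha$. A bound is {\it uniform} if it holds for all large $\alpha$ with a constant independent of $\alpha$, and $C$ always denotes such a constant. If $x\in P$ and $\xi=\nabla u(x)$, convexity gives
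\begin{equation}\label{eq:convex}
(x'-x)\cdot\xi\leq 2K\qquad\text{for all }x'\in\oP.
\end{equation}

\subsection{Complex co-ordinates}

Fix a vertex $q$, and take the defining functions of the two edges through $q$ as co-ordinates $x_{1},x_{2}$. These depend on $\alpha$ but converge, and Abreu's equation is unchanged by affine transformations. Let $(l_{1},0)$ and $(0,l_{2})$ be the vertices adjacent to $q$. Write $P_{q}$ for the union of $P$, $q$ and the two open edges ending at $q$. It is an open subset of $[0,\infty)^{2}$, and any compact subset of $P_{q}\li$ lies in $P_{q}\al$ for large $\alpha$.

The gradient $\xi=\nabla u$ is a diffeomorphism from $P$ to $\bR^{2}$. Let $\phi(\xi)=x\cdot\xi-u$ be the Legendre transform, and put
$$ w=\det(u_{ij})^{-1}=\det(\phi_{ij}),\qquad \xi_{i}=\log|z_{i}|^{2},\qquad \Phi(z)=\phi(\xi). $$
Then, on $(\bC^{*})^{2}$,
$$ x_{i}=z_{i}\frac{\partial\Phi}{\partial z_{i}},\qquad \Phi_{i\bar j}=\frac{\phi_{ij}}{z_{i}\oz_{j}},\qquad F:=\log\det(\Phi_{i\bar j})=\log w-\xi_{1}-\xi_{2}. $$
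On torus-invariant functions the Laplacian of this K\"ahler metric is
$$ \Delta f=\Phi^{i\bar j}f_{i\bar j}=\phi^{ij}\frac{\partial^{2}f}{\partial\xi_{i}\partial\xi_{j}}=\frac{\partial}{\partial x_{i}}\left(u^{ij}\frac{\partial f}{\partial x_{j}}\right), $$
with summation over repeated indices. In particular
\begin{equation}\label{eq:lap}
\Delta\xi_{i}=0,\qquad\Delta\phi=2,\qquad\Delta x_{i}=\frac{\partial\log w}{\partial\xi_{i}}.
\end{equation}
In the $x$ co-ordinates the last identity reads $\partial_{j}u^{ij}=u^{ij}\partial_{j}\log w$, so Abreu's equation is equivalent to
\begin{equation}\label{eq:abreu}
\Delta F=\Delta\log w=-A.
\end{equation}
The boundary conditions have a well-known translation \cite{Gu}, \cite{D3}, whose proof we include.

\begin{lem}\label{lem:dict}
Write $r_{i}=|z_{i}|^{2}$.
\begin{enumerate}
\item The map $x\mapsto r$ extends to a diffeomorphism from $P_{q}$ to $[0,\infty)^{2}$, with $r_{i}/x_{i}$ smooth and positive. The function $\Phi$ is smooth and strictly plurisubharmonic on $\bC^{2}$, and $w/\prod_{E}\lambda_{E}$ is smooth and positive on $\oP$.
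\item Conversely, let $\Phi$ be any smooth, invariant, strictly plurisubharmonic function near $z^{*}\in\bC^{2}$, with $x_{i}=z_{i}\partial\Phi/\partial z_{i}\geq0$. Then $u=\sum x_{i}\log r_{i}-\Phi$ defines a function on a neighbourhood of $x(z^{*})$ in $[0,\infty)^{2}$. It is smooth with positive definite Hessian off the axes, and satisfies the Guillemin boundary conditions along them.
\end{enumerate}
\end{lem}

For the first item, write $u=\sum x_{i}\log x_{i}+f$ with $f$ smooth on $P_{q}$. Then $r_{i}=x_{i}e^{1+f_{i}}$ and $\phi=x_{1}+x_{2}+x\cdot\nabla f-f$ are smooth on $P_{q}$. So is
$$ x_{1}x_{2}/w=(1+x_{1}f_{11})(1+x_{2}f_{22})-x_{1}x_{2}f_{12}^{2}, $$
which is positive by the boundary conditions. Thus the Jacobian $r_{1}r_{2}/w=e^{-F}$ of $x\mapsto r$ is smooth and positive. The map is bijective, because along each edge the tangential derivative of $u$ increases from $-\infty$ to $\infty$. Hence $\Phi$ is smooth, and $(\Phi_{i\bar j})$ is semi-positive with determinant $e^{F}>0$. The statement about $w$ follows on letting $q$ vary.

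For the second item, Whitney's theorem \cite{Wh} that a smooth even function is a smooth function of the square gives $\Phi=\Psi(r)$ with $\Psi$ smooth. We have $x_{i}=r_{i}\Psi_{i}\geq0$ and $\partial x_{i}/\partial r_{i}=\Phi_{i\bar i}>0$, which force $\Psi_{i}>0$. The Jacobian of $r\mapsto x$ is $\det(\Phi_{i\bar j})>0$, so this map is a local diffeomorphism of $[0,\infty)^{2}$. Therefore $u-\sum x_{i}\log x_{i}=-\sum x_{i}\log\Psi_{i}-\Psi$ is smooth in $x$. The positivity statements follow from $\partial u/\partial x_{i}=\log r_{i}$.

\subsection{The volume form}

Fix $b$ with $0<b<\min(l_{1}\li,l_{2}\li)$. Since $\phi$ differs from $\max_{x'\in\oP}x'\cdot\xi$ by at most $K$,
\begin{equation}\label{eq:growth}
b\log(1+|z|^{2})-C\leq\Phi\leq C\log(1+|z|^{2})+C.
\end{equation}
In the Appendix we prove

\begin{prop}\label{prop:F}
The function $F$ is uniformly bounded on each bounded subset of $\bC^{2}$.
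\end{prop}

Adding $\frac12F(0)(x_{1}+x_{2})$ to $u$ dilates the co-ordinates $z$ and subtracts $F(0)$ from $F$. By the Proposition this is a bounded change. So, after increasing $K$, we may assume in Sections 3 and 4 that
$$ F(0)=0. $$

\section{Estimates in three dimensions}
\subsection{The quotient space}

Let the circle act on $\bC^{2}$ by $(e^{i\theta}z_{1},e^{-i\theta}z_{2})$, and set
$$ \zeta=z_{1}z_{2},\qquad\eta=\log|\zeta|^{2}=\xi_{1}+\xi_{2},\qquad t=x_{1}-x_{2}, $$
$$ y=(2\,{\rm Re}\,\zeta,\ 2\,{\rm Im}\,\zeta,\ t)\in\bR^{3},\qquad\rho=|y|. $$
Let $I$ be the open interval of values taken by $t$ on $P$. Define a connected open set in $\bR^{3}$ by
$$ \Omega=\{\zeta\neq0,\ t\in I\}\cup\{\zeta=0,\ -l_{2}<t<l_{1}\}. $$
It does not depend on $u$, and any compact subset of $\Omega\li$ lies in $\Omega\al$ for large $\alpha$.

On a chord $\{t={\rm constant}\}$ of $P$ the function $\eta$ is the derivative of $u$ along the chord, so it increases from $-\infty$ to $\infty$. Also $t$ maps the two open edges at $q$ bijectively to $(0,l_{1})$ and $(-l_{2},0)$. Thus $z\mapsto y$ maps $\bC^{2}$ onto $\Omega$, and its fibres are the circle orbits. Away from the origin it is a submersion: $d\zeta\neq0$, and the vector field $v=z_{1}\partial_{z_{1}}-z_{2}\partial_{z_{2}}$ has $v(\zeta)=0$ and $v(t)=|v|_{\Phi}^{2}>0$. So smooth invariant functions on $\bC^{2}\setminus\{0\}$ are smooth functions on $\Omega\setminus\{0\}$.

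\begin{lem}\label{lem:proper}
\begin{enumerate}
\item If $x$ lies in a fixed compact subset of $P_{q}\li$ then, for large $\alpha$, $y$ lies in a fixed compact subset of $\Omega\li$.
\item If $y$ lies in a fixed compact subset of $\Omega\li$ then $|z|\leq C$.
\end{enumerate}
\end{lem}

Both statements are local. Near a point of $P\li$, (\ref{eq:convex}) bounds $\xi$, and hence $\eta$, while $t$ stays in a compact subset of $I\li$. Near any other point of $P_{q}\li$ we can still increase either co-ordinate by a fixed amount within $\oP$. So (\ref{eq:convex}) bounds $\xi_{1},\xi_{2}$ and $|\zeta|$ from above, while $t$ stays in a compact subset of $(-l_{2}\li,l_{1}\li)$. This proves the first item.

For the second, put $t'=x_{1}'-x_{2}'$ and write (\ref{eq:convex}) as
$$ (t'-t)\,\xi_{1}\leq2K+(x_{2}-x_{2}')\,\eta. $$
Near a point of $\Omega\li$ with $\zeta\neq0$ the function $\eta$ is bounded, and we choose $x'$ with $t'-t\geq C^{-1}$. Near a point with $\zeta=0$ we have $\eta\leq0$, and we choose $x'=(l_{1},0)$. Either way $\xi_{1}\leq C$, and by symmetry $\xi_{2}\leq C$. This bounds $|z|$ where $\zeta\neq0$, and hence everywhere by continuity.

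\subsection{The equations}

Put $W=|v|_{\Phi}^{-2}$, a smooth positive function on $\Omega\setminus\{0\}$. Regard $\phi$ as a function of $(\eta,\xi_{1})$. Its first and second derivatives in $\xi_{1}$ are $t$ and $W^{-1}$, and its Hessian determinant is $w$. Passing to the co-ordinates $(\eta,t)$ and completing the square, we get
\begin{equation}\label{eq:square}
\frac{\partial\xi_{1}}{\partial t}=W,\qquad\phi_{ij}\,d\xi_{i}d\xi_{j}=W(w\,d\eta^{2}+dt^{2}),\qquad dx_{1}dx_{2}=wW\,d\eta\,dt.
\end{equation}
The quadratic form here equals $u_{ij}dx_{i}dx_{j}$. So for compactly supported $f$
$$ \int u^{ij}f_{i}f_{j}\,dx_{1}dx_{2}=\int(f_{\eta}^{2}+wf_{t}^{2})\,d\eta\,dt, $$
and therefore $wW\Delta f=f_{\eta\eta}+(wf_{t})_{t}$. Now $w=|\zeta|^{2}e^{F}$ and $f_{\eta\eta}=|\zeta|^{2}f_{\zeta\bar\zeta}$. Dividing by $|\zeta|^{2}$, we obtain
\begin{equation}\label{eq:L}
e^{F}W\Delta f=Lf:=\frac{\partial^{2}f}{\partial y_{1}^{2}}+\frac{\partial^{2}f}{\partial y_{2}^{2}}+\frac{\partial}{\partial t}\left(e^{F}\frac{\partial f}{\partial t}\right).
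\end{equation}

In particular $L\xi_{1}=0$ where $\zeta\neq0$. The function $\xi_{1}$ is singular on the negative $t$-axis, so we subtract its value for the Euclidean metric, which is $\log\frac12(\rho+t)$. Since $4|\zeta|^{2}=\rho^{2}-t^{2}$, there is a smooth function $h$ on $\Omega\setminus\{0\}$ with
\begin{equation}\label{eq:h}
|z_{1}|^{2}=e^{h}\,\frac{\rho+t}{2},\qquad|z_{2}|^{2}=e^{-h}\,\frac{\rho-t}{2}.
\end{equation}
(Use the first formula where $z_{1}\neq0$ and the second where $z_{2}\neq0$.)

\begin{lem}\label{lem:system}
For each solution $h$ is bounded near the origin, and on $\Omega\setminus\{0\}$
\begin{equation}\label{eq:system}
Lh=\frac{\partial}{\partial t}\left(\frac{1-e^{F}}{\rho}\right),\qquad LF=-Ae^{F}W,\qquad\text{where }\ W=\frac{\partial h}{\partial t}+\frac1\rho.
\end{equation}
\end{lem}

Indeed $\log(\rho+t)$ is harmonic for the Euclidean metric on $\bR^{3}$, and has $t$-derivative $1/\rho$. So the equations follow from (\ref{eq:lap}), (\ref{eq:abreu}), (\ref{eq:square}) and (\ref{eq:L}) off the axis, and by continuity on it. For an individual solution, $|z_{i}|^{2}$ is comparable to $x_{i}$ when $y$ is near the origin, by Lemmas \ref{lem:dict} and \ref{lem:proper}. If $t\geq0$ then $\rho+t$ is comparable to $x_{1}-x_{2}+\sqrt{x_{1}x_{2}}$, which lies between $x_{1}$ and $2x_{1}$. Thus the first formula in (\ref{eq:h}) bounds $h$. If $t\leq0$ we use the second.

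\subsection{Linear estimates}

We quote three standard interior estimates. Let $L$ be a uniformly elliptic operator $\partial_{i}a^{ij}\partial_{j}$ with bounded measurable coefficients on a domain in $\bR^{3}$, and let $f\in W^{1,2}$ be a weak solution of
\begin{equation}\label{eq:linear}
Lf=g+\partial_{t}k.
\end{equation}
\begin{itemize}
\item {\it De Giorgi} \cite[Theorem 8.24]{GT}. If $p>3$ then, for some $\gamma>0$, the interior $C^{\gamma}$ norm of $f$ is at most a constant times $\|f\|_{L^{2}}+\|g\|_{L^{p/2}}+\|k\|_{L^{p}}$.
\item {\it Schauder} \cite[Theorem 8.32]{GT}. If the $a^{ij}$ are bounded in $C^{\gamma}$ and $f\in C^{1,\gamma}$, then the interior $C^{1,\gamma}$ norm of $f$ is at most a constant times $\|f\|_{L^{\infty}}+\|g\|_{L^{\infty}}+\|k\|_{C^{\gamma}}$.
\item {\it Harnack} \cite[Corollary 8.21]{GT}. If $f>0$ and $Lf+\partial_{t}(\beta f)=0$ with $\beta$ bounded, then on a compact set $\sup f$ is at most a constant times $\inf f$.
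\end{itemize}
The constants depend only on the domains, the exponents, the ellipticity and the stated bounds on the coefficients.

Define $H=\rho\nabla h$, using the Euclidean gradient in $y$, and set $H(0)=0$. Put $V=\rho W=1+H_{3}$.

\begin{prop}\label{prop:main}
On each compact subset of $\Omega\li$ the functions $F,h,H$ are uniformly bounded in $C^{\gamma}$, for some $\gamma\in(0,1)$, and $V\geq C^{-1}$.
\end{prop}

All bounds in the proof are on compact subsets of $\Omega\li$, and we decrease $\gamma$ when necessary. By Lemma \ref{lem:proper} and Proposition \ref{prop:F} we have $|z|\leq C$ and $|F|\leq C$. So our operator $L$ is uniformly elliptic.

\medskip

{\it Step 1: $W$ is bounded in $L^{2}$.}

Suppose that $f$ is bounded near the origin and is a smooth solution of (\ref{eq:linear}) on $\Omega\setminus\{0\}$, with $g,k\in L^{2}_{\rm loc}(\Omega)$. Let $\chi$ be a cut-off function vanishing near the origin. Multiplying by $\chi^{2}f$ and integrating by parts gives
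$$ \int\chi^{2}|\nabla f|^{2}\leq C\int\left(|\nabla\chi|^{2}f^{2}+\chi^{2}(f^{2}+g^{2}+k^{2})\right). $$
In $\bR^{3}$, cutting off on a ball of radius $\epsilon$ contributes only $O(\epsilon)$ to $\int|\nabla\chi|^{2}$. Letting $\epsilon\to0$, we see that $\chi$ need not vanish at the origin, that $f\in W^{1,2}_{\rm loc}(\Omega)$, and that (\ref{eq:linear}) holds weakly on all of $\Omega$.

Apply this to $h$. Since $|z|\leq C$, (\ref{eq:h}) gives
$$ \log(\rho-t)-C\leq h\leq C-\log(\rho+t), $$
so $h$ is uniformly bounded in $L^{2}$. So is $k=(1-e^{F})/\rho$, because $1/\rho$ is locally square integrable. Hence $\nabla h$ and $W$ are uniformly bounded in $L^{2}$. The same argument now shows that $F$ lies in $W^{1,2}_{\rm loc}(\Omega)$ and satisfies its equation weakly across the origin.

\medskip

{\it Step 2: $F$ and $h$ are bounded in $C^{\gamma}$.}

By Step 1, $LF=-Ae^{F}W$ is uniformly bounded in $L^{2}$. De Giorgi's estimate with $p=4$ bounds $F$ in $C^{\gamma}$. As $F(0)=0$, we now have $|k|\leq C\rho^{\gamma-1}$, so $k$ is uniformly bounded in $L^{p}$ for some $p>3$. A second application bounds $h$ in $C^{\gamma}$.

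\medskip

{\it Step 3: $H$ is bounded in $C^{\gamma}$.}

Away from the origin this is the Schauder estimate for $h$. Near the origin we use the scale invariance of the first equation in (\ref{eq:system}). For small $s$ that equation is satisfied by
$$ h_{s}(y)=h(sy)-h(0),\qquad F_{s}(y)=F(sy). $$
By Step 2 both functions have $C^{\gamma}$ norm at most $Cs^{\gamma}$ on $\{\frac14<\rho<4\}$. The Schauder estimate gives $\|\nabla h_{s}\|_{C^{\gamma}}\leq Cs^{\gamma}$ on $\{\frac12\leq\rho\leq2\}$. Since $H(sy)=|y|\nabla h_{s}(y)$, it follows that $|H|\leq C\rho^{\gamma}$, and that the H\"older seminorm of $H$ on each shell $\{s/2\leq\rho\leq2s\}$ is at most $C$. Together these bound $H$ in $C^{\gamma}$ on a ball about the origin.

\medskip

{\it Step 4: $V$ is bounded below.}

By Step 3, $V\geq\frac12$ on a ball of uniform radius about the origin. On compact subsets of $\Omega\li\setminus\{0\}$ we know that $W$, and so $LF$, is uniformly bounded. The Schauder estimate then bounds $\nabla F$ there. Differentiating $L\xi_{1}=0$ with respect to $t$ gives
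$$ LW+\partial_{t}(e^{F}F_{t}\,W)=0, $$
which holds on all of the connected set $\Omega\setminus\{0\}$ by continuity. By Harnack's inequality it suffices to find a fixed compact set $T\subset\Omega\li\setminus\{0\}$ with $\sup_{T}W\geq C^{-1}$. Take a closed disc in $P\li$. On it $\eta$ is uniformly bounded, so the corresponding points $y$ lie in a fixed compact set $T\subset\Omega\li$ which misses the axis. By (\ref{eq:square}) the area of the disc is at most $C\sup_{T}W$. This proves the Proposition.

\section{Passage to the limit}
\subsection{Bounds on the metric}

\begin{prop}\label{prop:metric}
Let $x^{*}\in P_{q}\li$, and let $z\al\in\bC^{2}$ be a point lying over $x^{*}$ for the solution $u\al$. Then $|z\al|\leq C$, and on a ball of uniform radius about $z\al$ the matrix $(\Phi_{i\bar j})$ is uniformly positive definite and uniformly bounded in $C^{\gamma}$.
\end{prop}

The proof consists of writing the metric in terms of $F,h,H$. By (\ref{eq:square}) and (\ref{eq:h}),
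$$ \phi_{ij}\,d\xi_{i}d\xi_{j}=Ww\,d\eta^{2}+W^{-1}\Big(d\xi_{1}-\frac{\partial\xi_{1}}{\partial\eta}\,d\eta\Big)^{2},\qquad\frac{\partial\xi_{1}}{\partial\eta}=\zeta h_{\zeta}+\frac{\rho-t}{2\rho}. $$
The Hermitian form is obtained on replacing $d\xi_{i}$ by $dz_{i}/z_{i}$, and so $d\eta$ by $d\zeta/\zeta$. Using (\ref{eq:h}) again, we find that on $\bC^{2}\setminus\{0\}$
\begin{equation}\label{eq:metric}
\Phi_{i\bar j}\,dz_{i}d\oz_{j}=\frac{Ve^{F}|d\zeta|^{2}+V^{-1}\big|e^{-h}\oz_{1}dz_{1}-e^{h}\oz_{2}dz_{2}-\rho h_{\zeta}\,d\zeta\big|^{2}}{e^{-h}|z_{1}|^{2}+e^{h}|z_{2}|^{2}}.
\end{equation}
Here the denominator is $\rho$, while $d\zeta=z_{2}dz_{1}+z_{1}dz_{2}$ and $\rho h_{\zeta}=H_{1}-\sqrt{-1}\,H_{2}$. Thus
$$ (\Phi_{i\bar j})={\cal G}(z/|z|,h,F,H) $$
for a universal function ${\cal G}$, smooth where $V=1+H_{3}>0$. When $F=0$ and $H=0$ the cross terms in (\ref{eq:metric}) cancel and ${\cal G}={\rm diag}(e^{-h},e^{h})$, which does not depend on $z/|z|$.

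Let $S$ be a compact neighbourhood of $x^{*}$ in $P_{q}\li$. By Lemma \ref{lem:proper} and Proposition \ref{prop:main}, both $|z|$ and $(\Phi_{i\bar j})$ are uniformly bounded wherever $x\in S$. The determinant $e^{F}$ is bounded below, so the matrix is uniformly positive there. The real functions $x_{i}$ satisfy $\partial x_{i}/\partial\oz_{j}=z_{i}\Phi_{i\bar j}$, so their gradients are bounded on this set. Hence it contains a ball of uniform radius about $z\al$, on which $z\mapsto y$ is uniformly Lipschitz.

On this ball $F,h,H$ are therefore bounded in $C^{\gamma}$ as functions of $z$. Moreover $|F|+|H|\leq C\rho^{\gamma}\leq C|z|^{\gamma}$, so the derivative of ${\cal G}$ in its first argument is at most $C|z|^{\gamma}$. For non-zero $z,z'$ in the ball we obtain
$$ |\Phi_{i\bar j}(z)-\Phi_{i\bar j}(z')|\leq C|z|^{\gamma}\left|\frac{z}{|z|}-\frac{z'}{|z'|}\right|+C|z-z'|^{\gamma}\leq C|z-z'|^{\gamma}, $$
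because the two unit vectors differ by at most $2\min(1,|z-z'|/|z|)$. This is the required bound.

\subsection{The limiting solution}

We can now prove Theorem \ref{thm:main}. The $u\al$ are bounded and convex, so a subsequence converges locally uniformly on $P\li$ to a convex function $u\li$. It suffices to show that $u\li$ satisfies the equation and the boundary conditions near each point $x^{*}$ of $\oP\li$. Choose a vertex $q$ with $x^{*}\in P_{q}\li$. Passing to a further subsequence, we may suppose that the linear functions added in Section 2.3 converge, so that they can be ignored, and that $z\al\to z^{*}$.

We work on a fixed ball about $z^{*}$, shrinking it as needed. By (\ref{eq:growth}) and Proposition \ref{prop:metric}, $\Phi\al$ is bounded and its Euclidean Laplacian is bounded in $C^{\gamma}$. So $\Phi\al$ is bounded in $C^{2,\gamma}$. The interior $L^{p}$ estimate \cite[Theorem 9.11]{GT}, applied to (\ref{eq:abreu}), bounds $F\al$ in $W^{2,p}$ for every finite $p$. Thus a subsequence has limits $\Phi\in C^{2,\gamma}$ and $F\in W^{2,p}$, with $\Phi\al\to\Phi$ in $C^{2}$ and $F\al\to F$ weakly. The limit $\Phi$ is invariant and strictly plurisubharmonic, and
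$$ \log\det(\Phi_{i\bar j})=F,\qquad\Phi^{i\bar j}F_{i\bar j}=-A\li\Big(z_{1}\frac{\partial\Phi}{\partial z_{1}},z_{2}\frac{\partial\Phi}{\partial z_{2}}\Big). $$
Suppose $\Phi\in C^{n,\gamma}$ with $n\geq2$. Linear regularity for the second equation \cite[Theorem 9.19]{GT} gives $F\in C^{n,\gamma}$. Schauder estimates for difference quotients of the first then give $\Phi\in C^{n+1,\gamma}$. Hence $\Phi$ is smooth.

By the second item of Lemma \ref{lem:dict} and (\ref{eq:abreu}), the function $\sum x_{i}\log|z_{i}|^{2}-\Phi$ solves Abreu's equation for $A\li$, with Guillemin boundary conditions, on a neighbourhood of $x^{*}$ in $\oP\li$. Letting $\alpha\to\infty$ in the identity
$$ u\al(x\al(z))=\sum x_{i}\al(z)\log|z_{i}|^{2}-\Phi\al(z),\qquad z_{1}z_{2}\neq0, $$
shows that this function is $u\li$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:M}.

\section{Appendix: bounds on the volume form}

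Here we prove Proposition \ref{prop:F}, using only (\ref{eq:convex})--(\ref{eq:growth}) and Lemma \ref{lem:dict}. The lower bound adapts the argument of \cite[Proposition 2.1]{CC}, and the first step of the upper bound is from \cite{D2}. Test functions of this general kind go back to Trudinger and Wang \cite{TW}; other determinant bounds near the boundary are in \cite{D4} and \cite{CLS}.

For $p\in\bR^{2}$ put $\phi_{p}=\phi-p\cdot\xi=(x-p)\cdot\xi-u$. The boundary conditions and Lemma \ref{lem:dict} give
\begin{equation}\label{eq:asym}
\log w\equiv\sum_{E}\log\lambda_{E},\qquad\phi_{p}\equiv-\sum_{E}\lambda_{E}(p)\log\lambda_{E},
\end{equation}
modulo functions smooth on $\oP$. We use this only to see that extrema are attained, so no uniformity is needed. Fix $N$ so large that $Nb\geq4$ and that, for large $\alpha$ and every edge $E$ not containing $q$,
$$ \lambda_{E}(\tfrac1N,\tfrac1N)>\tfrac1N,\qquad\lambda_{E}(-\tfrac1N,b)>0,\qquad\lambda_{E}(b,-\tfrac1N)>0. $$

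We start with the lower bound. Let $\psi=\log(1+|z|^{2})$, so that $\det(\psi_{i\bar j})=e^{-3\psi}$ and, by (\ref{eq:growth}), $N\Phi\geq4\psi-C$. With $p=(\frac1N,\frac1N)$ we have $F+N\Phi=\log w+N\phi_{p}$, which is bounded below by (\ref{eq:asym}). So $F+2N\Phi-\psi$ tends to infinity with $|z|$, and attains a minimum on $\bC^{2}$. At the minimum, by the arithmetic-geometric mean inequality,
$$ 4N-A\geq\Delta\psi\geq2e^{-(F+3\psi)/2}. $$
Thus $F\geq-3\psi-C$ there, and the minimum value is at least $2N\Phi-4\psi-C\geq-C$. It follows that $F\geq-2N\Phi-C$ everywhere, which suffices by (\ref{eq:growth}).

The upper bound comes from three applications of one calculation.

\begin{lem}\label{lem:max}
Let $c\in\bR^{2}$, $m\in\bR$, and let $\ell$ be a smooth function of $x$. Suppose that near some point of $\bC^{2}$ we have $\ell>0$, and that
$$ G=\log w-c\cdot\xi-m\phi-\log\ell $$
extends smoothly and has a local maximum at that point. Then, at that point,
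$$ -u^{ij}\ell_{ij}-(c+mx)\cdot\nabla\ell\leq(A+2m)\,\ell. $$
\end{lem}

To see this, note that (\ref{eq:lap}) and $\partial/\partial\xi_{i}=u^{ij}\partial/\partial x_{j}$ give
$$ \ell\,\Delta\log\ell=u^{ij}\ell_{ij}+\ell_{i}\frac{\partial}{\partial\xi_{i}}(\log w-\log\ell)=u^{ij}\ell_{ij}+\ell_{i}\Big(\frac{\partial G}{\partial\xi_{i}}+c_{i}+mx_{i}\Big). $$
Also $\Delta G=-A-2m-\Delta\log\ell$. These identities extend continuously over the axes, since $u^{ij}=z_{i}\oz_{j}\Phi_{i\bar j}$ and $\partial G/\partial\xi_{i}=z_{i}\partial G/\partial z_{i}$ (no summation). At a local maximum $\partial G/\partial\xi_{i}=0$ and $\Delta G\leq0$, and the Lemma follows.

Fix $\delta>0$ with $(a+2N)\delta<1$.

\medskip

{\it Step 1: The interior.}

Take $c=0$, $m=0$ and $\ell=R-|x|^{2}$, with $R$ fixed so that $\ell\geq1$ on $\oP$. By (\ref{eq:asym}), $w/\ell$ attains its maximum in $P$. There Lemma \ref{lem:max} gives $4\sqrt{w}\leq2(u^{11}+u^{22})\leq a\ell$. Hence $w\leq C$ on $P$.

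\medskip

{\it Step 2: The edges.}

Let $p=(-\frac1N,b)$. We claim that
\begin{equation}\label{eq:edge}
\log w-N\phi_{p}=F-N\Phi+(1+Nb)\log|z_{2}|^{2}\leq C.
\end{equation}
Every defining function other than $x_{1}$ is positive at $p$. So there is a fixed $\tau>0$ such that $x+\tau(p-x)\in\oP$ whenever $x\in P$ and $x_{1}\geq\delta/2$. For such $x$, (\ref{eq:convex}) gives $\phi_{p}\geq-2K/\tau-K$, and (\ref{eq:edge}) follows from Step 1.

On $\oP\cap\{x_{1}\leq\delta/2\}$ consider $G=\log w-N\phi_{p}-\log(\delta-x_{1})$. This is the case $c=(1,-Nb)$, $m=N$, $\ell=\delta-x_{1}$. By (\ref{eq:asym}), $e^{G}$ is continuous on this set and vanishes on every edge except $\{x_{1}=0\}$. So $G$ attains its maximum at a point of $P_{q}$ with $x_{2}>0$, over which it is a smooth function of $z$. If $x_{1}<\delta/2$ at this point, Lemma \ref{lem:max} would give $1+Nx_{1}\leq(a+2N)\delta<1$. The maximum is therefore on the line $x_{1}=\delta/2$, where we already have a bound. This proves (\ref{eq:edge}).

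The same holds with the two indices exchanged. In view of (\ref{eq:growth}), $F$ is uniformly bounded above on compact subsets of $\bC^{2}\setminus\{0\}$.

\medskip

{\it Step 3: The vertex.}

Consider the closed polydisc on which $\xi_{1},\xi_{2}\leq-4K/\delta$. Taking $x'=0$ in (\ref{eq:convex}) shows that $x_{1}+x_{2}\leq\delta/2$ there. Let $G=F-\log(\delta-x_{1}-x_{2})$, which is the case $c=(1,1)$, $m=0$, $\ell=\delta-x_{1}-x_{2}$. At an interior maximum Lemma \ref{lem:max} would give $2\leq a\delta<1$. So the maximum lies on the boundary of the polydisc, where Step 2 applies. Thus $F\leq C$ on the polydisc, and the proof of Proposition \ref{prop:F} is complete.

\end{document}
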